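\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bm}{{\bf m}}
\newcommand{\one}{{\bf 1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\newcommand{\elaw}{\stackrel{\rm Law}{=}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\bbox}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf\Large Sharp Gaussian Approximation of Conic Intrinsic Volumes:\\ A Stein Kernel on the Faces of a Cone}
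\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conic intrinsic volumes of a closed convex cone $C\subset\R^d$ form the law of an integer-valued random variable $V_C$, with mean $\delta_C$ and variance $\tau_C^2$. We show that, unless $C$ is a subspace, the Kolmogorov distance from $(V_C-\delta_C)/\tau_C$ to the standard normal law lies between $1/(8\tau_C)$ and $6/\tau_C$. This replaces the logarithmic bound of Goldstein, Nourdin and Peccati by the exact order, for every cone, and gives the rate in a recent central limit theorem of Kabluchko. We also prove that each individual intrinsic volume agrees with the Gaussian density up to a factor $\exp(O((1+|x|^3)/\tau_C))$, where the standardised index $x$ may be as large as a constant times $\tau_C$. Both the error and the range have the best possible order, and an example shows that an Edgeworth term does not in general reduce the error. The proofs combine (1) a summation by parts formula across the faces of a polyhedral cone, which produces a discrete Stein kernel, (2) concentration estimates for this kernel, and (3) a second summation by parts, which controls it pointwise. As an application, we determine the Gaussian profile of the phase transition in the conic kinematic formula, tails included.
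\end{abstract}

\section{Introduction}

\subsection{Overview}

The intrinsic volumes $v_0,\ldots,v_d$ of a closed convex cone $C\subset\R^d$ are nonnegative and add up to one, so they define a random variable $V_C$. Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} and McCoy and Tropp \cite{MT} proved that $V_C$ concentrates near its mean $\delta_C$, and explained in this way the threshold phenomena of random convex programs. The shape of such a threshold is governed by the fluctuations of $V_C$, whose variance we denote by $\tau_C^2$.

Goldstein, Nourdin and Peccati \cite[Theorem 1.1]{GNP} showed that these fluctuations are Gaussian along any sequence of cones with $\delta_C\to\infty$ and $\liminf\tau_C^2/\delta_C>0$, with a Berry-Esseen bound of order $1/\sqrt{\log\delta_C}$. They observed that the true rate for the orthant is much faster. Very recently, Kabluchko \cite[Theorems 1.1 and 1.6]{K} proved that the central limit theorem holds exactly when $\tau_C\to\infty$. He also deduced a local limit theorem, using the log-concavity of $(v_k)$ established by Fu and Wang \cite{FW}. These two limit theorems are stated without a rate.

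Our aim is to find the size of the error, for an arbitrary cone, both for the distribution function and for each $v_k$. The arguments of \cite{GNP,K} reach $V_C$ through the squared length of a projected Gaussian vector and the Steiner formula. We instead prove a Stein identity for $V_C$ itself, on the integer lattice, so that no transform has to be inverted. Log-concavity is not used.

\subsection{Elements of conic geometry}

The facts in this subsection can be found in \cite{ALMT,MT}. We write $|\cdot|$ for the Euclidean norm, $\bg$ for a standard Gaussian vector in $\R^d$, and $\varphi$, $\Phi$ for the standard normal density and distribution function.

\medskip
\noindent\underline{\it Projections and polarity.} Let $\Pi_C$ be the metric projection onto $C$, and $C^0$ the polar cone. Each $\bx\in\R^d$ is, in exactly one way, the sum of two orthogonal vectors belonging to $C$ and $C^0$, namely $\Pi_C(\bx)$ and $\Pi_{C^0}(\bx)$. The map $\Pi_C$ is $1$-Lipschitz and is the gradient of $\frac12|\Pi_C|^2$.

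\medskip
\noindent\underline{\it Polyhedral cones.} Let $C$ be polyhedral. Up to a null set, $\R^d$ is partitioned into the open cells
\begin{equation}\label{e:cells}
\operatorname{relint}F+\operatorname{relint}(C^0\cap F^\perp),\qquad F\text{ a face of }C.
\end{equation}
On the cell of $F$, the map $\Pi_C$ is the orthogonal projection onto the span of $F$. The intrinsic volume $v_k$ is the Gaussian measure of the union of the cells with $\dim F=k$. Every closed convex cone $C$ is a limit of polyhedral cones $C_n$ with $v_k(C_n)\to v_k(C)$ for all $k$; see \cite[Proposition 8.2]{MT}. We put $v_k=0$ for integers $k\notin[0,d]$.

\medskip
\noindent\underline{\it Basic identities.} One has $V_{C^0}\elaw d-V_C$, and $V_{C\times C'}\elaw V_C+V_{C'}$ with independent summands. The Steiner formula, needed only for the example of Section \ref{s:example}, gives
\begin{equation}\label{e:steiner}
Ee^{\lambda|\Pi_C(\bg)|^2}=E(1-2\lambda)^{-V_C/2},\qquad\lambda<1/2.
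\end{equation}
If $C$ is a subspace, then $V_C$ is constant. Otherwise, by the Gauss-Bonnet formula, $V_C$ is even with probability $1/2$. Two independent copies of $V_C$ then differ with probability at least $1/2$, whence $\tau_C^2\ge1/4$, as noted in \cite{K}.

\subsection{Main theoretical contributions}

When the cone is clear from the context, we drop the subscript $C$ and write
$$
W=\frac{V-\delta}{\tau},\qquad x_k=\frac{k-\delta}{\tau}\quad(k\in\Z).
$$
The letters $c$ and $K$ denote positive absolute constants whose values may change from line to line. The constants implicit in $O(\cdot)$ are absolute as well. In particular, none of them depends on the cone or on $d$.

\begin{theorem}[Berry-Esseen bound]\label{t:be}
For every closed convex cone that is not a subspace,
$$
\frac1{8\tau}\le\sup_{y\in\R}\big|P(W\le y)-\Phi(y)\big|\le\frac6\tau .
$$
\end{theorem}

Under the hypothesis of \cite{GNP}, the rate $1/\sqrt{\log\delta}$ thus becomes $1/\sqrt\delta$. The next result describes the intrinsic volumes one at a time.

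\begin{theorem}[Local theorem with relative error]\label{t:local}
There are absolute constants $c_0,K_0>0$ with the following property. For every closed convex cone that is not a subspace, and every integer $k$ with $1+|x_k|\le c_0\tau$,
$$
v_k=\frac{\varphi(x_k)}{\tau}\,e^{\epsilon_k},\qquad\text{where}\quad|\epsilon_k|\le K_0\,\frac{1+|x_k|^3}{\tau}.
$$
\end{theorem}

\begin{corollary}\label{c:main}
For every closed convex cone that is not a subspace, the following holds.
\begin{enumerate}
\item[\rm 1.] One has
$$
\sup_{k\in\Z}\Big|v_k-\frac{\varphi(x_k)}\tau\Big|\le\frac K{\tau^2}
\qquad\text{and}\qquad
\sum_{k\in\Z}\Big|v_k-\frac{\varphi(x_k)}\tau\Big|\le\frac K\tau .
$$
\item[\rm 2.] If $x\ge0$ and $1+x\le c\tau$, then each of $P(W\ge x)$, $P(W>x)$, $P(W\le-x)$ and $P(W<-x)$ is of the form
$$
(1-\Phi(x))\exp\Big(O\Big(\frac{1+x^3}\tau\Big)\Big).
$$
\end{enumerate}
\end{corollary}

\begin{remark}{\rm
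The orders in Theorem \ref{t:local} cannot be improved. For the orthant, $v_k=0$ as soon as $|x_k|>2\tau$. For the product of $n$ planar cones of angle $\pi/3$, the variable $V$ is a sum of independent ${\rm Bin}(n,1/2)$ and ${\rm Bin}(n,1/3)$ variables. Its third cumulant is a nonzero multiple of $\tau^2$, so by Richter's local theorem \cite{Ri}, $|\epsilon_k|$ has exact order $|x_k|^3/\tau$ when $1\ll|x_k|\ll\tau$. We make no claim that the constants in Theorem \ref{t:be} are best possible, and we have not computed $c_0$ and $K_0$.
}\end{remark}

The analogy with independent sums suggests one more step, namely that a multiple of the Hermite polynomial $H_3(x)=x^3-3x$ should account for the error of order $1/\tau$. This is false.

\begin{proposition}[Failure of the Edgeworth expansion]\label{p:edge}
Let
$$
C_n=\{(t,\by,\by')\in\R\times\R^{4n}\times\R^n:\ |\by|\le t,\ |\by'|\le t\}.
$$
As $n\to\infty$, one has $\tau^2\sim2n$, the fourth cumulant of $V_{C_n}$ has exact order $\tau^3$, and
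$$
\liminf_{n\to\infty}\ \tau\inf_{\beta\in\R}\ \sum_{k\in\Z}\Big|v_k-\frac{\varphi(x_k)}\tau\big(1+\beta H_3(x_k)\big)\Big|>0 .
$$
\end{proposition}

The central object in our proofs is a random variable $T$ satisfying
$$
E[(V-\delta)f(V)]=E[T(f(V)-f(V-1))]\qquad\text{for all }f:\Z\to\R .
$$
It is a lattice counterpart of the Malliavin-Stein kernel of Nourdin and Peccati \cite{NP}. The usual construction does not apply, because $V$ is a discontinuous function of $\bg$. We show that $T$ has mean $\tau^2$ and fluctuations of order at most $\tau$. This plays the part that the second order Poincar\'e inequality of \cite{Ch} plays in \cite{GNP}. We then estimate $E[T\mid V=k]$, and recover $v_k$ by a discrete version of the density formula of Nourdin and Viens \cite{NV}.

\begin{remark}{\rm
We work with $\Pi_C$ minus its best linear approximation. This centring is the main idea of Kabluchko's proof in \cite{K}, and the variance comparisons \eqref{e:compare} below are his, except for $\tau^2\le2|\bm|^2$, which is from \cite{GNP}. We include their short proof.
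}\end{remark}

\subsection{Applications to phase transitions and exact recovery}

\begin{theorem}[Gaussian kinematic formula]\label{t:kin}
Let $C,C'\subset\R^d$ be closed convex cones, not both subspaces, and let $Q$ be a uniformly distributed orthogonal matrix. Put $\tau^2=\tau_C^2+\tau_{C'}^2$, $t=(d-\delta_C-\delta_{C'})/\tau$ and $\mathsf p=P(C\cap QC'=\{{\bf0}\})$. Then
$$
|\mathsf p-\Phi(t)|\le\frac6\tau .
$$
If moreover $1+|t|\le c\tau$, then both $\mathsf p/\Phi(t)$ (for $t\le0$) and $(1-\mathsf p)/(1-\Phi(t))$ (for $t\ge0$) are of the form $\exp(O((1+|t|^3)/\tau))$.
\end{theorem}

\pf Let $V=V_{C\times C'}$, which has mean $\delta_C+\delta_{C'}$ and variance $\tau^2$. The kinematic formula \cite[Fact 5.10]{ALMT} states that $1-\mathsf p=2P(V\in\{d+1,d+3,\ldots\})$. By the interlacing inequalities \cite[Proposition 5.9]{ALMT}, this number lies between $P(V>d)$ and $P(V\ge d)$. Hence $P(W<t)\le\mathsf p\le P(W\le t)$, and we apply Theorem \ref{t:be} and Part 2 of Corollary \ref{c:main} to $C\times C'$. \bbox

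Suppose that a nonzero $\bx_0\in\R^d$ is to be recovered from $m\le d$ independent Gaussian linear measurements by minimising the $\ell_1$ norm or the Schatten $1$-norm. As explained in \cite[Section 1.4]{GNP}, the probability of success equals $\mathsf p$, where $C$ is the closed descent cone of the norm at $\bx_0$ and $C'$ is a subspace of dimension $d-m$. Therefore
$$
\Big|P(\text{exact recovery})-\Phi\Big(\frac{m-\delta_C}{\tau_C}\Big)\Big|\le\frac6{\tau_C},
$$
whatever the sparsity or the rank. In the proportional regimes of \cite[Section 4]{GNP}, the variance $\tau_C^2$ has the order of the ambient dimension $d$. The error term $1/\sqrt{\log d}$ obtained there is thus replaced by $1/\sqrt d$, and the Gaussian prediction for the probability of failure is asymptotically exact for $0\le m-\delta_C=o(d^{2/3})$.

\subsection{Connections with constrained statistical inference}

The likelihood ratio statistic for testing a zero Gaussian mean against a mean in $C$ has null distribution $\sum_kv_k\chi^2_k$; see \cite[Chapter 3]{SS}. The weights of this mixture are rarely known explicitly. Theorem \ref{t:local} approximates them, with small relative error for $|k-\delta|=o(\tau^{4/3})$, in terms of the first two moments only.

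\subsection{Plan}

Section \ref{s:kernel} constructs the kernel $T$. Section \ref{s:be} bounds its variance and proves Theorem \ref{t:be}. Section \ref{s:exp} gives exponential estimates, which are used in Section \ref{s:local} to prove Theorem \ref{t:local} and Corollary \ref{c:main}. Section \ref{s:example} proves Proposition \ref{p:edge}. The Appendix collects the standard Gaussian tools.

\section{A Stein kernel for the dimension of a random face}\label{s:kernel}

Unless stated otherwise, $C$ is from now on polyhedral and not a subspace. Functions on $\R^d$ are regarded as random variables by evaluating them at $\bg$, and $\|\cdot\|_r$ is the corresponding $L^r$ norm. We write $Dw$ for the Jacobian of a vector field $w$, and set
$$
p=\Pi_C,\qquad J=Dp,\qquad V=\tr J .
$$
On each cell \eqref{e:cells}, $J$ is an orthogonal projection and $J\bx=p$. The law of $V$ is $(v_k)$.

\subsection{Summation by parts}

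Call a function or vector field {\it admissible} if it is locally Lipschitz and, together with its derivative, grows at most polynomially. For an admissible field $w$, define
$$
D^*w=\ip{\bx}{w}-\tr Dw,\qquad D_J^*w=\ip pw-\tr(J\,Dw).
$$
The first is the Gaussian divergence, and the second is its part tangent to the face. For $f:\Z\to\R$, let $\Delta f(j)=f(j)-f(j-1)$.

\begin{lemma}\label{l:sbp}
For every admissible field $w$ and every $f:\Z\to\R$,
\begin{equation}\label{e:sbp}
E[f(V)\,D^*w]=E[\Delta f(V)\,D_J^*w].
\end{equation}
\end{lemma}

\pf For $s>0$ let $\Theta_s=s\Pi_C+\Pi_{C^0}$. This is a bi-Lipschitz bijection of $\R^d$, with inverse $\Theta_{1/s}$, which maps each cell linearly onto itself. Its Jacobian has determinant $s^V$ and inverse $M=I+(s^{-1}-1)J$.

Let $\gamma$ be the standard Gaussian density on $\R^d$. The field $(\gamma w)\circ\Theta_{1/s}$ is locally Lipschitz and decays rapidly, as does its derivative. Its ordinary divergence therefore has Lebesgue integral zero. After the change of variables $\Theta_s$, this reads
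$$
\int_{\R^d}s^V\tr\big(M\,D(\gamma w)\big)\,d\bx=0 .
$$
Since $D(\gamma w)=\gamma\,(Dw-w\bx^T)$, the trace equals $-\gamma\,(D^*w+(s^{-1}-1)D_J^*w)$. We obtain \eqref{e:sbp} for $f(j)=s^j$. These functions span all functions on $\{-1,0,\ldots,d\}$. \bbox

\subsection{Construction of the kernel}

We look for a field $u$ with $D^*u=V-\delta$. Let
$$
\bm=Ep,\qquad A=EJ,\qquad\alpha=\tr(A-A^2),\qquad\psi=\tfrac12\big(|p|^2-\ip{\bx}{A\bx}\big).
$$
Then $0\preceq A\preceq I$ and $\tr A=\delta$. Gaussian integration by parts gives $E[p\,\bx^T]=A$. In particular $E|p|^2=E\ip{\bx}p=\delta$, so $E\psi=0$. With $(P_t)$ the Ornstein-Uhlenbeck semigroup, define
$$
a=\nabla\psi=p-A\bx,\qquad b=2\int_0^\infty e^{-t}P_ta\,dt,\qquad u=b-a .
$$
We use the norm $\|w\|_{1,2}^2=E|w|^2+E\hs{Dw}^2$, where $\hs{\cdot}$ is the Hilbert-Schmidt norm.

\begin{lemma}\label{l:fields}
\begin{enumerate}
\item[\rm 1.] The fields $a,b,u$ are $1$-Lipschitz and have symmetric Jacobians. Moreover $b$ is $C^1$, and $\hs{Db(\bx)-Db(\by)}\le\frac\pi4|\bx-\by|$.
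\item[\rm 2.] $D^*b=2\psi$ everywhere, and $D^*u=V-\delta$ almost everywhere.
\item[\rm 3.] $Eu=\bm$, $\|u\|_{1,2}=\tau$, $E\hs{Db}^2\le E\hs{Da}^2=E|a|^2=\alpha$, and
\begin{equation}\label{e:compare}
\tfrac43|\bm|^2\le\tau^2\le2|\bm|^2,\qquad\alpha\le\tfrac32\tau^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\pf (\underline{Point 1}) Let $\bar J=2\int_0^\infty e^{-2t}P_tJ\,dt$, so that $0\preceq\bar J\preceq I$. Then $Da=J-A$, $Db=\bar J-A$ and $Du=\bar J-J$ are symmetric, with operator norm at most one.

For $t>0$, the matrix $P_tJ$ is the Hessian of a smooth function. By symmetry of third derivatives, its derivative along a fixed vector ${\bf h}$ is the Jacobian of $P_t(J{\bf h})$. By \eqref{e:mehler}, this Jacobian at $\bx$ is
$$
\frac{e^{-t}}{\sqrt{1-e^{-2t}}}\,E\Big[\Big(J\big(e^{-t}\bx+\sqrt{1-e^{-2t}}\,\bg\big){\bf h}-\tfrac12{\bf h}\Big)\bg^T\Big].
$$
Since $|J{\bf h}-\frac12{\bf h}|=\frac12|{\bf h}|$, Bessel's inequality bounds the Hilbert-Schmidt norm of the expectation by $\frac12|{\bf h}|$. Hence $\bar J$ is Lipschitz with constant $\int_0^\infty e^{-3t}(1-e^{-2t})^{-1/2}dt=\pi/4$.

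\smallskip\noindent(\underline{Point 2}) We have $D^*(e^{-t}P_ta)=D^*\nabla P_t\psi=-\partial_tP_t\psi$. Integrating in $t$ gives $D^*b=2(\psi-E\psi)=2\psi$. Directly from the definition, $D^*a=2\psi-(V-\delta)$. Now subtract.

\smallskip\noindent(\underline{Point 3}) From $E[p\,\bx^T]=A$ and $J^2=J$ we get $E|a|^2=E\hs{Da}^2=\alpha$. Jensen's inequality gives $E\hs{Db}^2\le\alpha$. Since $Du$ is symmetric, \eqref{e:iso} gives $\tau^2=E(D^*u)^2=\|u\|_{1,2}^2$.

Let $a=\sum_na_n$ be the Wiener chaos expansion of $a$, and $\alpha_n=E|a_n|^2$. Then $a_0=\bm$, $a_1=0$ and $u=\sum_n\frac{1-n}{1+n}a_n$. In particular $Eu=\bm$. The identity $\sum_n\alpha_n=\alpha=\sum_nn\alpha_n$ says that $\sum_{n\ge2}(n-1)\alpha_n=|\bm|^2$. It follows that $\alpha\le2|\bm|^2$ and
$$
\tau^2=|\bm|^2+\sum_{n\ge2}\frac{n-1}{n+1}\,(n-1)\alpha_n\in\big[\tfrac43|\bm|^2,\,2|\bm|^2\big].
$$
This proves \eqref{e:compare}. \bbox

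Our kernel is
$$
T=D_J^*u=\ip pu-\tr(J\,Du).
$$
By Lemma \ref{l:sbp},
\begin{equation}\label{e:stein}
E[(V-\delta)f(V)]=E[T\,\Delta f(V)]\qquad\text{for all }f:\Z\to\R .
\end{equation}
Choosing $f(j)=j$, and then $f(j)=\one_{\{j\ge k\}}$, we find
\begin{equation}\label{e:Sk}
ET=\tau^2,\qquad E[T\one_{\{V=k\}}]=S_k:=\sum_{j\ge k}(j-\delta)v_j .
\end{equation}
For the orthant, for instance, $T=V/2$.

\subsection{A decomposition of the kernel}

The variable $T$ jumps across the walls between cells, so the Poincar\'e inequality cannot be applied to it. We place the jumps inside a divergence. For $0<\eta\le1$, set
$$
z=(I-2A)a+(A-A^2)\bx,\qquad w_\eta(\bx)=\frac{b(\bx+\eta a(\bx))-b(\bx)}\eta,\qquad\zeta_\eta=Au-z+w_\eta .
$$
The field $z$ is $\frac54$-Lipschitz. With $\by=\bx+\eta a(\bx)$, we have $Dw_\eta=\eta^{-1}(\bar J(\by)-\bar J(\bx))+Db(\by)Da$. Hence $w_\eta$ is $(2/\eta)$-Lipschitz, $\zeta_\eta$ is $(5/\eta)$-Lipschitz, and, uniformly in $\eta$,
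\begin{equation}\label{e:weta}
|w_\eta|\le|a|,\qquad\hs{Dw_\eta}\le\tfrac\pi4|a|+\hs{Da}.
\end{equation}

\begin{proposition}\label{p:dec}
Almost everywhere,
\begin{equation}\label{e:Dz}
D^*z=|a|^2-\hs{Da}^2
\end{equation}
and
\begin{equation}\label{e:dec}
T=2\ip au+D^*\zeta_\eta+R_\eta,\qquad\text{where}\quad|R_\eta|\le\eta\big(2|a|^2+|a|\,\hs{Da}\big).
\end{equation}
\end{proposition}

\pf Expanding $0=\ip p{\bx-p}=\ip{A\bx+a}{(I-A)\bx-a}$ gives $\ip{\bx}z=|a|^2$. Since $J^2=J$,
$$
\tr Dz=\tr\big((I-2A)(J-A)+A-A^2\big)=\tr\big((J-A)^2\big)=\hs{Da}^2 .
$$
This is \eqref{e:Dz}. Substituting $p=A\bx+a$, $J=A+Da$ and $u=b-a$ in the definition of $T$, we get
\begin{align}
T&=D^*(Au)+\ip ab-\tr(Da\,Db)-|a|^2+\hs{Da}^2\notag\\
&=D^*(Au-z)+\ip ab-\tr(Da\,Db).\label{e:T1}
\end{align}
Next, use $D^*b=2\psi$ at the two points $\bx$ and $\by=\bx+\eta a(\bx)$. This gives
$$
D^*w_\eta=\frac{2\psi(\by)-2\psi(\bx)}\eta-\ip a{b(\by)}-\tr\big(Db(\by)\,Da\big),
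$$
where $a$ and $Da$ are evaluated at $\bx$. By Point 1 of Lemma \ref{l:fields} and $\nabla\psi=a$, the three terms differ from $2|a|^2$, $\ip ab$ and $\tr(Db\,Da)$ by at most $\eta|a|^2$, $\eta|a|^2$ and $\eta|a|\hs{Da}$ respectively. Thus
$$
\ip ab-\tr(Da\,Db)=2\ip ab-2|a|^2+D^*w_\eta+R_\eta
$$
with $R_\eta$ as claimed. Insert this in \eqref{e:T1}. \bbox

Divergences are centred, and $R_\eta\to0$ in $L^2$ as $\eta\to0$. In particular,
\begin{equation}\label{e:mean}
2E\ip au=ET=\tau^2 .
\end{equation}

\section{The Berry-Esseen bound for $V_C$}\label{s:be}

\begin{proposition}\label{p:var}
$\|T-\tau^2\|_2\le10\,\tau$.
\end{proposition}

\pf We bound the terms of \eqref{e:dec} using Lemma \ref{l:fields}. Since $|\nabla\ip au|\le|a|+|u|$, the Poincar\'e inequality and \eqref{e:mean} give
$$
\|2\ip au-\tau^2\|_2\le2(\sqrt\alpha+\tau)\le4.45\,\tau .
$$
By \eqref{e:iso}, $\|D^*\zeta_\eta\|_2\le\|Au\|_{1,2}+\|z\|_{1,2}+\|w_\eta\|_{1,2}$. The first norm is at most $\tau$. The two summands of $z$ are orthogonal, because $a_1=0$, so
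$$
\|z\|_{1,2}^2\le2\alpha+2\tr\big((A-A^2)^2\big)\le\tfrac52\alpha\le(1.94\,\tau)^2 .
$$
By \eqref{e:weta}, $\|w_\eta\|_{1,2}^2\le\big(1+(1+\frac\pi4)^2\big)\alpha\le(2.51\,\tau)^2$. The four bounds add up to $9.9\,\tau$. Let $\eta\to0$. \bbox

\noindent{\em Proof of Theorem \ref{t:be}.} (Upper bound) First let $C$ be polyhedral. Let $U$ be uniform on $[0,1]$ and independent of $\bg$, and put $W'=W-U/\tau$. For Lipschitz $f:\R\to\R$, identity \eqref{e:stein} applied to $j\mapsto f(x_j)$ becomes
$$
E[Wf(W)]=\tau^{-2}E[Tf'(W')].
$$
Fix $k\in\Z$ and let $f$ be the solution of Stein's equation \eqref{e:steineq} with $y=x_k$. As $P(W'\le x_k)=P(V\le k)$,
$$
P(V\le k)-\Phi(x_k)=E\big[(1-\tau^{-2}T)f'(W')\big]+E\big[Wf(W)-W'f(W')\big].
$$
The variable $1-\tau^{-2}T$ is centred, and $f'$ takes its values in an interval of length one. By Proposition \ref{p:var}, the first expectation is therefore at most $5/\tau$ in absolute value. The second is nonnegative, since $s\mapsto sf(s)$ increases. It is at most $E[(|W|+\sqrt{2\pi}/4)\,U/\tau]\le1/\tau$. Thus
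\begin{equation}\label{e:lattice}
-\frac5\tau\le P(V\le k)-\Phi(x_k)\le\frac6\tau,\qquad k\in\Z .
\end{equation}
By polyhedral approximation, \eqref{e:lattice} holds for all closed convex cones that are not subspaces. For $y\in[x_k,x_{k+1})$ we have $P(W\le y)=P(V\le k)$ and $0\le\Phi(y)-\Phi(x_k)\le1/\tau$. The upper bound follows.

\smallskip\noindent(Lower bound) Let $v_*=\max_kv_k$. The distribution function of $W$ has a jump of size $v_*$, so the supremum is at least $v_*/2$. The variable $V+U$ has a density bounded by $v_*$, so its variance $\tau^2+\frac1{12}$ is at least $1/(12v_*^2)$. Since $\tau^2\ge1/4$, we conclude that $v_*\ge(1+12\tau^2)^{-1/2}\ge1/(4\tau)$. \bbox

\section{Concentration bounds for the kernel}\label{s:exp}

\begin{proposition}\label{p:exp}
Assume $\tau>1$, and let $F$ be either $T-\tau^2$ or $V-\delta$. Then
\begin{equation}\label{e:mgf}
Ee^{\lambda F}\le e^{K\lambda^2\tau^2}\quad(|\lambda|\le c),\qquad\|F\|_r\le K\sqrt r\,\tau\quad(1\le r\le2\tau^2).
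\end{equation}
For $F=V-\delta$, these bounds hold for every closed convex cone with $\tau>1$.
\end{proposition}

The estimate that matters here is the one for $T$. Laplace transform estimates for $V$ are also the route to the central limit theorem in \cite{K}.

\medskip
\pf {\it Step 1.} Let $\Lambda=\tau^2+|a|^2+|u|^2+|z|^2+\hs{Db}^2+\hs{Da}^2$. We show that
\begin{equation}\label{e:Lambda}
Ee^{t\Lambda}\le e^{Kt\tau^2},\qquad0\le t\le c .
\end{equation}
By the inequalities of H\"older and Jensen, it is enough to prove $Ee^{cB}\le e^{K\tau^2}$ for each summand $B$ of $\Lambda$. The functions $|a|$, $|u|$, $|z|$ and $\hs{Db}$ are $2$-Lipschitz, with second moments at most $K\tau^2$. For their squares, the bound follows from \eqref{e:conc} and $\tau>1$.

For the last summand, apply Lemma \ref{l:transport} to $w=-z/4$. Using \eqref{e:Dz} and $\hs{Dz}^2\le2\hs{Da}^2+\alpha/2$, we get
$$
Ee^{B_1-B_2}\le e^{\alpha/32},\qquad\text{where}\quad B_1=\tfrac18\hs{Da}^2,\quad B_2=\tfrac14|a|^2+\tfrac1{32}|z|^2 .
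$$
For a small absolute constant $t$, H\"older's inequality then gives
$$
Ee^{tB_1}\le\big(Ee^{B_1-B_2}\big)^t\big(Ee^{tB_2/(1-t)}\big)^{1-t}\le e^{K\tau^2}.
$$

\noindent{\it Step 2.} Let $G$ be either $V-\delta$ or $T-2\ip au$. We claim that
\begin{equation}\label{e:self}
Ee^{\lambda G-K\lambda^2\Lambda}\le1,\qquad0<|\lambda|\le1/10 .
\end{equation}
In the first case, apply Lemma \ref{l:transport} to $w=\lambda u$. In the second, take $\eta=10|\lambda|$ and $w=\lambda\zeta_\eta$, which is $\frac12$-Lipschitz. By \eqref{e:weta} and \eqref{e:dec},
$$
|w|^2+\hs{Dw}^2\le K\lambda^2\Lambda\qquad\text{and}\qquad|\lambda G-D^*w|=|\lambda R_\eta|\le K\lambda^2\Lambda,
$$
so Lemma \ref{l:transport} gives \eqref{e:self} again. By the Cauchy-Schwarz inequality and \eqref{e:Lambda},
$$
Ee^{\lambda G/2}\le\big(Ee^{K\lambda^2\Lambda}\big)^{1/2}\le e^{K\lambda^2\tau^2},\qquad|\lambda|\le c .
$$

\noindent{\it Step 3.} The function $2\ip au$ has mean $\tau^2$, and the squared norm of its gradient is at most $8\Lambda$. Hence \eqref{e:pisier} and \eqref{e:Lambda} give $E\exp(\lambda(2\ip au-\tau^2))\le e^{K\lambda^2\tau^2}$ for $|\lambda|\le c$. Together with Step 2 and the Cauchy-Schwarz inequality, this proves the first bound in \eqref{e:mgf}.

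The second follows from $|F|^r\le(r/\lambda)^r(e^{\lambda F}+e^{-\lambda F})$ with $\lambda=c\sqrt r/(2\tau)$. The final assertion follows by polyhedral approximation. \bbox

\section{Local estimates and Cram\'er-type deviations}\label{s:local}

\subsection{Pointwise control of the kernel}

By \eqref{e:Sk}, $S_k-\tau^2v_k=E[(T-\tau^2)\one_{\{V=k\}}]$. Applying H\"older's inequality directly to this expression would cost a factor $\sqrt{\log\tau}$ in the final result. We avoid the loss by summing by parts once more, in the direction $\bm$.

\begin{proposition}\label{p:point}
Assume $\tau>1$. For every integer $k\ge\delta$ and every $r\in[1,\tau^2]$,
$$
|S_k-\tau^2v_k|\le K\,r\,P(V\ge k)^{1-1/r}.
$$
\end{proposition}

\pf Set $X=\ip{\bm}p$, $Y=\ip{\bm}{\bx}$, $Z=\ip{J\bm}u$ and $\bar T=T-\tau^2$. Then $D^*\bm=Y=\ip{\bm}{\bx}$, $D_J^*\bm=X$, $\nabla X=J\bm$ and $\nabla Y=\bm$. For an admissible function $F$,
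$$
D^*(Fu)=F(V-\delta)-\ip{\nabla F}u,\qquad D_J^*(Fu)=FT-\ip{J\nabla F}u .
$$
Let $f_0(j)=\one_{\{j=k\}}$, $f_1(j)=\one_{\{j\ge k\}}$ and $f_2(j)=(j-k+1)_+$, so that $\Delta f_2=f_1$ and $\Delta f_1=f_0$. Write $I_i=f_i(V)$. We apply \eqref{e:sbp} to the pairs $(w,f)$ equal to $(Xu,f_1)$, $(Yu,f_2)$, $(\bm,(j-\delta)f_2(j))$ and $(\bm,f_1)$. In this order, we obtain
\begin{align*}
E\big[I_1(X(V-\delta)-Z)\big]&=E\big[I_0(XT-Z)\big],\\
E\big[I_2(Y(V-\delta)-\ip{\bm}u)\big]&=E\big[I_1(YT-Z)\big],\\
E\big[I_2Y(V-\delta)\big]&=E\big[I_1X(V-\delta)+(I_2-I_1)X\big],\\
E[I_1Y]&=E[I_0X].
\end{align*}
Eliminate the terms containing $V-\delta$ from the first three identities, and subtract $\tau^2$ times the fourth. The result is
\begin{equation}\label{e:second}
E[I_0X\bar T]=E\big[I_1Y\bar T+(I_0-2I_1)Z+I_1X+I_2\ip{\bm}{u-p}\big].
\end{equation}
On the left, write $X=|\bm|^2+(X-|\bm|^2)$. We have $I_0\le I_1$ and, since $k\ge\delta$, also $I_2\le I_1(|V-\delta|+1)$. Hence $|\bm|^2\,|E[I_0\bar T]|\le E[I_1\Xi]$, where
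$$
\Xi=\big(\big|X-|\bm|^2\big|+|Y|\big)|\bar T|+2|\bm||u|+|X|+\big(|V-\delta|+1\big)\,|\ip{\bm}{u-p}| .
$$
The functions $X-|\bm|^2$, $Y$ and $\ip{\bm}{u-p}$ are centred and $2|\bm|$-Lipschitz, and $|\bm|\le\tau$. By \eqref{e:conc}, their $L^{2r}$ norms are at most $K\sqrt r\,\tau$. The same is true of $\bar T$ and $V-\delta$ by Proposition \ref{p:exp}, and of $|u|$, which is $1$-Lipschitz with mean at most $\tau$. Therefore $\|\Xi\|_r\le Kr\tau^2$. We conclude by H\"older's inequality and $|\bm|^2\ge\tau^2/2$. \bbox

\subsection{Proof of Theorem \ref{t:local}}

We may assume $\tau\ge4$, by taking $c_0\le1/4$. Until the last step, $C$ is polyhedral.

\smallskip\noindent{\it Step 1.} Let $k_0=\lceil\delta\rceil$ and $S=S_{k_0}=\frac12E|V-\delta|$. Since $\|V-\delta\|_4\le K\tau$, H\"older's inequality gives $c\tau\le S\le\tau/2$. If $k\ge k_0$ and $P(V\ge k)>0$, then $S_k/P(V\ge k)=E[V-\delta\mid V\ge k]$. This ratio is at least $k-\delta$. It is also nondecreasing in $k$, and hence at least $S$. Consequently,
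\begin{equation}\label{e:tail}
P(V\ge k)\le\frac{K\,S_k}{\tau(1+x_k)},\qquad k\ge k_0 .
\end{equation}

\noindent{\it Step 2.} Suppose that $k\ge k_0$, $1+x_k\le\tau$ and
\begin{equation}\label{e:ind}
S_k\ge Se^{-x_k^2}.
\end{equation}
Let $r=(1+x_k)^2$ and $\Gamma=\tau(1+x_k)/S_k$. By \eqref{e:ind}, $\Gamma\le Ke^r$. So \eqref{e:tail} gives
$$
P(V\ge k)^{1-1/r}\le K\,\Gamma^{1/r-1}\le K/\Gamma .
$$
Proposition \ref{p:point} now yields, for an absolute constant $K_1$,
\begin{equation}\label{e:theta}
\tau^2v_k=S_k(1+\theta_k),\qquad|\theta_k|\le K_1\frac{1+x_k}\tau .
\end{equation}
Put $c_1=\min\{1/4,\,1/(3K_1)\}$, and suppose further that $1+x_k\le c_1\tau$. Then $|\theta_k|\le1/3$, and
$$
S_{k+1}=S_k-(k-\delta)v_k=S_k(1-t_k),\qquad t_k=\frac{x_k}\tau(1+\theta_k)\in[0,1/3].
$$
Since $-\log(1-t_k)\le\frac32t_k\le2x_k/\tau\le x_{k+1}^2-x_k^2$, inequality \eqref{e:ind} holds for $k+1$. It is trivial for $k_0$. By induction, \eqref{e:ind} and \eqref{e:theta} hold for all $k\ge k_0$ with $1+x_k\le c_1\tau$.

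\smallskip\noindent{\it Step 3.} For such $k$, the same recursion gives
$$
\log\frac{S_k}{S_{k+1}}=\frac{x_{k+1}^2-x_k^2}2+O\Big(\frac{(1+x_k)^2}{\tau^2}\Big).
$$
Sum this over the indices $k_0,\ldots,k-1$, of which there are at most $\tau x_k$. Using $x_{k_0}\le1/\tau$ and \eqref{e:theta}, we obtain
\begin{equation}\label{e:unnorm}
v_k=\frac S{\tau^2}\exp\Big(-\frac{x_k^2}2+O\Big(\frac{1+|x_k|^3}\tau\Big)\Big).
\end{equation}
The polar cone has the same $\tau$ and the same $S$. Applying \eqref{e:unnorm} to it shows that \eqref{e:unnorm} holds for all integers $k$ with $1+|x_k|\le c_1\tau$.

\smallskip\noindent{\it Step 4.} It remains to identify $S$. Decrease $c_1$ so that the error term in \eqref{e:unnorm} is at most $1+x_k^2/4$ in absolute value throughout this range, and assume $\tau\ge2/c_1$. By Chebyshev's inequality, the indices outside the range have total mass $O(\tau^{-2})$. Summing \eqref{e:unnorm} and using $|e^y-1|\le|y|e^{|y|}$, we find
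$$
1+O(\tau^{-2})=\frac S\tau\big(\sqrt{2\pi}+O(\tau^{-1})\big).
$$
As $S/\tau$ is bounded above and below, $\log(\sqrt{2\pi}\,S/\tau)=O(1/\tau)$. This proves the theorem for polyhedral cones with $c_0=c_1/2$, since the condition $1+|x_k|\le c_0\tau$ then forces $\tau\ge2/c_1$. The general case follows by polyhedral approximation, with $c_0=c_1/4$. \bbox

\subsection{Proof of Corollary \ref{c:main}}

Here $C$ is any closed convex cone that is not a subspace. Decreasing $c_0$, we may assume $K_0c_0\le1/16$ and $c_0\le1$. Part 1 is trivial for bounded $\tau$, and the hypothesis of Part 2 forces $\tau\ge1/c$. So let $\tau\ge2/c_0$, and put $\mathcal R=\{k:1+|x_k|\le c_0\tau\}$.

For $k\in\mathcal R$ we have $|\epsilon_k|\le(1+x_k^2)/16$, and Theorem \ref{t:local} gives
\begin{equation}\label{e:in}
\big|v_k-\tau^{-1}\varphi(x_k)\big|\le K\tau^{-2}e^{-x_k^2/4}.
\end{equation}
For $k\notin\mathcal R$ we have $|k-\delta|\ge c_0\tau^2/2$. The two bounds in \eqref{e:mgf}, with the inequalities of Markov and Cauchy-Schwarz, give
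\begin{equation}\label{e:out}
\sum_{k\notin\mathcal R}(1+x_k^4)\big(v_k+\tau^{-1}\varphi(x_k)\big)\le Ke^{-c_2\tau^2}
\end{equation}
for an absolute constant $c_2>0$. Part 1 follows from \eqref{e:in} and \eqref{e:out}.

For Part 2, take $c$ so small that the right side of \eqref{e:out} is at most $K\varphi(x)/\tau$ whenever $1+x\le c\tau$. For $k\in\mathcal R$ with $x_k\ge x$, put $y_k=x_k-x$. Then
$$
|\epsilon_k|\le\frac{K_0(1+4x^3)}\tau+\frac{4K_0y_k^3}\tau,\qquad\frac{4K_0y_k^3}\tau\le\frac{y_k^2}4,\qquad\varphi(x_k)\le\varphi(x)e^{-y_k^2/2}.
$$
These bounds, \eqref{e:out} and the monotonicity of $\varphi$ on $[0,\infty)$ give
$$
\sum_{k\in\mathcal R,\ x_k\ge x}\frac{\varphi(x_k)}\tau\,e^{\pm4K_0y_k^3/\tau}
=\sum_{x_k\ge x}\frac{\varphi(x_k)}\tau+O\Big(\frac{\varphi(x)}\tau\Big)
=1-\Phi(x)+O\Big(\frac{\varphi(x)}\tau\Big).
$$
Since $\varphi(x)\le K(1+x)(1-\Phi(x))$, the relative error here is $O((1+x)/\tau)$, which is at most $1/2$ if $c$ is small. Restoring the factor $\exp(\pm K_0(1+4x^3)/\tau)$ and the indices outside $\mathcal R$, we obtain the claim for $P(W\ge x)$. The same proof applies to $P(W>x)$, and the lower tails follow by polarity. \bbox

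\section{A cone with no Edgeworth correction}\label{s:example}

\noindent{\em Proof of Proposition \ref{p:edge}.} We write $\kappa_j$ for the $j$th cumulant and $\kappa$ for joint cumulants.

\smallskip\noindent{\it Step 1.} Let $\bg=(t,\by,\by')$, $\rho=|\by|$ and $\rho'=|\by'|$. Then
$$
G:=|\Pi_{C_n^0}(\bg)|^2=\operatorname{dist}^2(\bg,C_n)=\min_{s\ge0}\big\{(t-s)^2+(\rho-s)_+^2+(\rho'-s)_+^2\big\}.
$$
Put $G_0=\frac12(\rho-t)^2$, $R=G-G_0$ and $Z_n=\rho'-\frac12(\rho+t)$. Outside an event of probability $O(e^{-cn})$, each of $|t|$, $|\rho-2\sqrt n|$ and $|\rho'-\sqrt n|$ is at most $\sqrt n/10$. The minimum is then attained at $s=\frac12(\rho+t)+\frac13(Z_n)_+$, and $R=\frac23(Z_n)_+^2$. On the exceptional event we use $|R|\le K|\bg|^2$.

The vector $(\rho-2\sqrt n,\rho'-\sqrt n,t)$ converges in law, with all moments bounded, to a vector $(\xi,\xi',t)$ of independent centred Gaussians with variances $\frac12,\frac12,1$. Let $L_n=(G_0-2n)/\sqrt n$. It follows that $(R,L_n)$ converges in law, and in all joint moments, to $(\frac23Z_+^2,L)$, where
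$$
Z=\xi'-\tfrac12(\xi+t),\qquad L=2(\xi-t),\qquad\Var L=6,\qquad\operatorname{Cov}(Z,L)=\tfrac12 .
$$

\noindent{\it Step 2.} Integrating first in $t$ gives $Ee^{\lambda G_0}=(1-\lambda)^{2n-1/2}(1-2\lambda)^{-2n}$. So the first four cumulants of $G_0$ are $O(n)$. By multilinearity of cumulants, $EG\sim2n$, $\Var G\sim6n$, $\kappa_3(G)=O(n)$ and
$$
\kappa_4(G)=4n^{3/2}\kappa(R,L_n,L_n,L_n)+O(n).
$$
Tilting by $e^{\lambda L}$ shifts $Z$ by $\lambda/2$. Hence, with $f_Z$ the density of $Z$,
$$
\kappa(Z_+^2,L,L,L)=\frac{d^3}{d\lambda^3}\Big|_{\lambda=0}E\big[(Z+\lambda/2)_+^2\big]=\tfrac14f_Z(0)>0 .
$$
Thus $\kappa_4(G)\sim\frac23f_Z(0)\,n^{3/2}$. Let $V^0=V_{C_n^0}$. Expanding the logarithm of \eqref{e:steiner} in $\lambda$, we get
$$
\Var G=\tau^2+2EG,\quad\kappa_3(G)=\kappa_3(V^0)+O(n),\quad\kappa_4(G)=\kappa_4(V^0)+12\kappa_3(V^0)+O(n).
$$
Therefore $\tau^2\sim2n$ and $\kappa_4(V)=\kappa_4(V^0)\sim\frac23f_Z(0)\,n^{3/2}$.

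\smallskip\noindent{\it Step 3.} Suppose that, along a subsequence, there are numbers $\beta_n$ for which
$$
e_k=v_k-\tau^{-1}\varphi(x_k)\big(1+\beta_nH_3(x_k)\big)
$$
satisfies $\sum_k|e_k|=o(1/\tau)$. Part 1 of Corollary \ref{c:main} forces $\beta_n=O(1/\tau)$. Let $H_4(x)=x^4-6x^2+3$. By \eqref{e:in} and \eqref{e:out},
$$
\lim_{M\to\infty}\limsup_{n\to\infty}\ \tau\sum_{|x_k|>M}|H_4(x_k)e_k|=0 .
$$
Hence $\sum_kH_4(x_k)e_k=o(1/\tau)$. The Schwartz functions $\varphi H_4$ and $\varphi H_3H_4$ have integral zero, so by Poisson summation their Riemann sums of mesh $1/\tau$ are $o(1/\tau)$. We conclude that $\kappa_4(V)/\tau^4=EH_4(W)=o(1/\tau)$, which contradicts Step 2. \bbox

\section{Appendix}

\subsection{Gaussian calculus and concentration}

The following facts are in \cite[Chapters 1 and 2]{NP}. An admissible field $w$ satisfies $ED^*w=0$ and
\begin{equation}\label{e:iso}
E(D^*w)^2=E|w|^2+E\tr\big((Dw)^2\big)\le\|w\|_{1,2}^2 .
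\end{equation}
If $w=\sum_nw_n$ is its chaos expansion, then $E\hs{Dw}^2=\sum_nnE|w_n|^2$. The semigroup $P_tF(\bx)=EF(e^{-t}\bx+\sqrt{1-e^{-2t}}\,\bg)$ multiplies the $n$th chaos by $e^{-nt}$. For measurable $F$ of polynomial growth and $t>0$, the function $P_tF$ is smooth, $\partial_tP_tF=-D^*\nabla P_tF$, and
\begin{equation}\label{e:mehler}
\nabla P_tF(\bx)=\frac{e^{-t}}{\sqrt{1-e^{-2t}}}\,E\big[F\big(e^{-t}\bx+\sqrt{1-e^{-2t}}\,\bg\big)\,\bg\big].
\end{equation}
For admissible $F$, one also has $\nabla P_tF=e^{-t}P_t\nabla F$ and the Poincar\'e inequality $\Var F\le E|\nabla F|^2$.

The Maurey-Pisier inequality \cite[Theorem 2.2]{Pi} gives, for admissible $F$ and $\lambda\in\R$,
\begin{equation}\label{e:pisier}
Ee^{\lambda(F-EF)}\le E\exp\big(\tfrac{\pi^2}8\lambda^2|\nabla F|^2\big).
\end{equation}
If $F$ is $L$-Lipschitz, then $P(|F-EF|>s)\le2e^{-s^2/(2L^2)}$ by \cite[Theorem 5.6]{BLM}, and so
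\begin{equation}\label{e:conc}
Ee^{(F-EF)^2/(4L^2)}\le3,\qquad\|F-EF\|_r\le KL\sqrt r\quad(r\ge1).
\end{equation}

\subsection{Stein's equation}

For $y\in\R$, let $f$ be the bounded solution of
\begin{equation}\label{e:steineq}
f'(s)-sf(s)=\one_{\{s\le y\}}-\Phi(y).
\end{equation}
By \cite[Lemma 2.3]{CGS}, the map $s\mapsto sf(s)$ is increasing, $0<f\le\sqrt{2\pi}/4$, $|f'|\le1$, and $|f'(s)-f'(s')|\le1$ for all $s,s'$.

\subsection{An exponential bound for divergences}

The last lemma is a well-known consequence of the Gaussian change of variables formula; see \cite{UZ} for the general theory.

\begin{lemma}\label{l:transport}
If $w:\R^d\to\R^d$ is $\frac12$-Lipschitz, then
$$
E\exp\big(D^*w-\tfrac12|w|^2-\hs{Dw}^2\big)\le1 .
$$
\end{lemma}

\pf The map $\bx\mapsto\bx-w(\bx)$ is a bi-Lipschitz bijection with positive Jacobian determinant. Hence $E\big[\det(I-Dw)\,e^{\ip{\bx}w-|w|^2/2}\big]=1$. For $j\ge2$ we have $|\tr((Dw)^j)|\le2^{2-j}\hs{Dw}^2$, and therefore
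$$
\log\det(I-Dw)=-\sum_{j\ge1}\frac{\tr((Dw)^j)}j\ge-\tr Dw-\hs{Dw}^2 .
$$
The claim follows. \bbox

\end{document}
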